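\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.125in, bottom=1.125in, left=1.25in, right=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
Answering a question of P.~Papasoglu, P.~Glynn-Adey and Z.~Zhu showed that the diameter, boundary area and volume of a Riemannian 3-disk do not control the area needed to contract its boundary to a point. They showed the same for the area of a 2-disk cutting it into two large pieces.

We give a short proof of both statements. The metric is diagonal and is given by one formula on the unit ball. A random path with three straight legs is unlikely to meet a set of bounded area, so the complement of such a set has one dominant component. No information about the topology or regularity of the set is needed.
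\end{abstract}

\title{An explicit three-dimensional Riemannian disk that is hard to subdivide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a new proof of the following two results of P.~Glynn-Adey and Z.~Zhu \cite[Theorem 1.1 and Proposition 1.2]{GZ}.

\begin{theorem}\label{thm}
For every $N>0$, the 3-disk $M$ carries a smooth Riemannian metric $g$ with these properties:
\begin{itemize}
\item $\diam(M,g)\leq 2+\pi<10$.
\item $\vol_2(\partial M,g)=4\pi$.
\item $\vol_3(M,g)=\frac43\pi<10$.
\item Every continuous homotopy $F:S^2\times[0,1]\to M$ from the inclusion of $\partial M=S^2$ to a constant map satisfies $\vol_2(F(S^2,t_0),g)>N$ at some time $t_0$.
\end{itemize}
\end{theorem}

A conformal change of the same metrics gives the second result.

\begin{proposition}\label{prop}
For every $N>0$ and $c\in(0,1)$, the 3-disk $M$ carries a smooth metric $g'$ whose diameter, boundary area and volume $V$ are less than $10$, and which has the following property. If $S\subset M$ is compact and $M\setminus S$ is a disjoint union of two open subsets of $M$, each of volume at least $cV$, then $\vol_2(S,g')>N$. In particular, this holds when $S$ is an embedded disk.
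\end{proposition}

\begin{remark}
Here $\vol_2$ is two-dimensional Hausdorff measure, normalized to agree with Lebesgue measure in the plane. The area of a Lipschitz map, counted with multiplicity, is at least the Hausdorff measure of its image. So Theorem~\ref{thm} holds for that notion of area as well.
\end{remark}

\begin{remark}
In \cite{GZ} the set $S$ of Proposition~\ref{prop} is a disk. P.~Papasoglu and E.~Swenson \cite{PS} treated surfaces of arbitrary topology. The paper \cite{GZ} also bounds the area needed to subdivide a 3-sphere in terms of its homological filling function. That is an independent result, and we do not revisit it.
\end{remark}

The two statements give negative answers to questions of Papasoglu \cite{P} about a Riemannian 3-disk with diameter $d$, boundary area $A$ and volume $V$:

\smallskip
\noindent Question 1: Can the boundary always be contracted through spheres whose areas are bounded in terms of $d$, $A$ and $V$?

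\noindent Question 2: Can one always cut the 3-disk into two parts of volume at least $V/4$ along a 2-disk whose area is bounded in terms of $d$, $A$ and $V$?
\smallskip

The questions come from dimension two. There S.~Frankel and M.~Katz \cite{FK} showed that diameter and boundary length do not control the lengths of curves needed to contract the boundary of a disk. Ye.~Liokumovich, A.~Nabutovsky and R.~Rotman \cite{LNR} showed that they do once the area is also bounded.

Several constructions are known in dimension three. Glynn-Adey and Zhu place two solid tori with large cross-sections along a Hopf link. They put the homotopy in general position, find an essential intersection curve using flat cycles and Almgren's isomorphism, and finish with a linking argument. Papasoglu and Swenson thicken an expander graph, fill in the handles, and combine expansion with isoperimetric and coarea estimates in the thickened vertices. A.~Berdnikov \cite{B} made their construction quantitative. Earlier, L.~Guth \cite[Section 5]{G} had obtained spheres of unit volume and large width from the isoperimetric estimates of D.~Burago and S.~Ivanov \cite{BI} for periodic metrics. For sweep-outs by embedded spheres, L.~Ambrozio and R.~Montezuma \cite{AM} used min-max theory to show that Berger spheres of unit volume have unbounded width.

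Our proof uses none of these results. It involves no gluing, no general position argument and no isoperimetric inequality. Apart from the behaviour of Hausdorff measure under Lipschitz maps, it needs only Fubini's theorem and the homotopy invariance of degree.

The idea is as follows. When the volume form is fixed, making one direction short makes it expensive for a surface to block the lines in that direction. We make the $x$-direction short at the top of a cube, the $y$-direction short at the bottom, and the $z$-direction short throughout. One can then travel from any point at the top to any point at the bottom along three segments in short directions, and a surface of bounded area blocks few of these paths. Hence most of the top lies in one component of its complement. During a homotopy through spheres of bounded area, the winding number about this component cannot change from $1$ to $0$.

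\begin{remark}
The device of a short direction with a large cross-section goes back to Burago and Ivanov \cite{BI}, who use it on tori. It also underlies \cite{GZ}, from which we further borrow the use of a conformal factor to concentrate volume. Bounding a cut from below by an evenly spread family of paths is a standard method in graph theory (see, for example, \cite{JS}), and similar axis-parallel paths appear in the Kolmogorov--Barzdin embedding of graphs (see \cite[Section 1]{GG}). The way our metric trades $x$ against $y$ as the height varies is familiar from Sol geometry. What is added here is the metric \eqref{metric} and the three-leg argument of Lemma~\ref{component}.
\end{remark}

\subsection{Outline}
Section~\ref{proofs} begins with the metric and its diameter, boundary area and volume. Lemma~\ref{shadow} bounds three coordinate projections of a set of bounded area, and Lemma~\ref{component} finds the dominant component of its complement. We then deduce Theorem~\ref{thm} and Proposition~\ref{prop}, in that order.

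\section{Proof of Theorem \ref{thm} and Proposition \ref{prop}}\label{proofs}

Take $M$ to be the closed unit ball in $\R^3$. For $\ep\in(0,1)$ put $\varphi=\ep^{4(1-x^2-y^2-z^2)}$, and define
\begin{equation}\label{metric}
g_\ep=\alpha^2dx^2+\beta^2dy^2+\gamma^2dz^2,
\qquad \alpha=\varphi^{8z-1},\quad \beta=\varphi^{-8z-1},\quad \gamma=\varphi^{2}.
\end{equation}
Since $\alpha\beta\gamma=1$, the volume form is Euclidean and the volume is $\frac43\pi$. Since $\varphi=1$ on $\partial M$, the boundary is the round unit sphere, of area $4\pi$ and diameter $\pi$. Since $\gamma\leq1$, every point is joined to the boundary by a vertical segment of length at most $1$, so the diameter is at most $2+\pi$. Thus the first three assertions of Theorem~\ref{thm} hold for every $\ep$.

Inside $M$ consider a cube and its top and bottom quarters:
\[
Q=[-\tfrac12,\tfrac12]^3,\qquad Q_+=Q\cap\{z\geq\tfrac14\},\qquad Q_-=Q\cap\{z\leq-\tfrac14\}.
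\]
On $Q$ we have $x^2+y^2+z^2\leq\frac34$, so $\varphi\leq\ep$. Therefore
\begin{equation}\label{short}
\alpha\leq\ep\ \text{ on }Q_+,\qquad \gamma\leq\ep\ \text{ on }Q,\qquad \beta\leq\ep\ \text{ on }Q_-.
\end{equation}
Let $\pi_x,\pi_y,\pi_z:\R^3\to\R^2$ be the projections that forget the indicated coordinate. We write $|\cdot|$ for Lebesgue outer measure in $\R^2$ or $\R^3$.

\begin{lemma}\label{shadow}
Let $S\subset M$ be compact with $\vol_2(S,g_\ep)\leq N$. Then each of the sets $\pi_x(S\cap Q_+)$, $\pi_z(S\cap Q)$ and $\pi_y(S\cap Q_-)$ has Lebesgue measure at most $4\ep N$.
\end{lemma}

\begin{proof}
Fix $p\in Q_+$ and give the $(y,z)$-plane the constant metric $\beta(p)^2dy^2+\gamma(p)^2dz^2$. Its area density is $\beta(p)\gamma(p)=1/\alpha(p)\geq1/\ep$. As a map from $(M,g_\ep)$ to this plane, $\pi_x$ has differential of norm $1$ at $p$, so it is $2$-Lipschitz on an open neighbourhood $U_p$ of $p$. Hence
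\[
|\pi_x(E)|\leq4\ep\vol_2(E,g_\ep)\qquad\text{for all }E\subset U_p.
\]
Finitely many of the $U_p$ cover $Q_+$. Split $S\cap Q_+$ into finitely many disjoint Borel sets, each lying in some $U_p$, and add the resulting inequalities. This proves the first bound. The other two follow in the same way from the other two inequalities in \eqref{short}.
\end{proof}

\begin{lemma}\label{component}
Let $S\subset M$ be compact with $\vol_2(S,g_\ep)\leq N$, and suppose that $36\ep N<1$. Then $M\setminus S$ has a path component $G$ with $|Q_+\setminus G|\leq36\ep N\,|Q_+|$.
\end{lemma}

\begin{proof}
Choose $p=(x,y,z)\in Q_+$ and $q=(x',y',z')\in Q_-$ independently and uniformly at random. Join them by the polygonal path
\[
(x,y,z)\longrightarrow(x',y,z)\longrightarrow(x',y,z')\longrightarrow(x',y',z').
\]
Its three legs lie in $Q_+$, $Q$ and $Q_-$ respectively. So the path can meet $S$ only if
\[
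(y,z)\in\pi_x(S\cap Q_+),\quad\text{or}\quad (x',y)\in\pi_z(S\cap Q),\quad\text{or}\quad (x',z')\in\pi_y(S\cap Q_-).
\]
These three pairs of coordinates are uniformly distributed in rectangles of area $\frac14$, $1$ and $\frac14$. By Lemma~\ref{shadow}, the path meets $S$ with probability at most $(4+1+4)\cdot4\ep N=36\ep N$.

By Fubini's theorem there is a fixed $q$ for which the same bound holds with only $p$ random. This $q$ is not in $S$, since $36\ep N<1$. Let $G$ be its path component in $M\setminus S$. Then $G$ contains every $p$ whose path to $q$ misses $S$, which gives the estimate.
\end{proof}

The theorem now follows by tracking this component through the homotopy.

\begin{proof}[Proof of Theorem \ref{thm}]
Take $g=g_\ep$ with $36\ep N<\frac12$. Only the last assertion remains to be proved. Write $S_t=F(S^2,t)$, and suppose that $\vol_2(S_t,g)\leq N$ for all $t$. By Lemma~\ref{component}, each $M\setminus S_t$ has a path component $G_t$ containing more than half of the volume of $Q_+$.

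For $p\notin S_t$, let $w_t(p)$ be the winding number of $F(\cdot,t)$ about $p$, that is, the degree of
\[
S^2\to S^2,\qquad u\mapsto\frac{F(u,t)-p}{\|F(u,t)-p\|}.
\]
By homotopy invariance, $w_t(p)$ does not change when $t$ and $p$ vary continuously with $p\notin S_t$. In particular $w_t$ takes a single value $m(t)$ on $G_t$.

Fix $t$, and choose a compact set $K\subset G_t\cap Q_+$ with $|K|>\frac12|Q_+|$. Since $F$ is uniformly continuous, $S_s$ misses $K$ for all $s$ in an interval around $t$. For such $s$, the sets $K$ and $G_s$ each contain more than half of $Q_+$, so they have a common point $p$. Then
\[
m(s)=w_s(p)=w_t(p)=m(t).
\]
Thus $m$ is locally constant on $[0,1]$, and hence constant. But $m(0)=1$ because $F(\cdot,0)$ is the inclusion of the unit sphere, and $m(1)=0$ because $F(\cdot,1)$ is constant. This is a contradiction.
\end{proof}

For the proposition we move most of the volume into $Q_+$.

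\begin{proof}[Proof of Proposition \ref{prop}]
Choose a smooth function $h:M\to(0,\frac12]$ that equals $\frac12$ on $Q_+$ and falls off so quickly outside $Q_+$ that
\[
\int_{M\setminus Q_+}h^3\,dx\,dy\,dz<\frac c2\int_{Q_+}h^3\,dx\,dy\,dz.
\]
Let $\mu=\min h>0$. Now choose $\ep$ with $36\ep N/\mu^2<c/2$, and put $g'=h^2g_\ep$. Since $h\leq\frac12$, this metric has diameter at most $1+\frac\pi2$, boundary area at most $\pi$ and volume $V\leq\frac\pi6$. Its volume form is $h^3\,dx\,dy\,dz$.

Suppose that $S$ is compact and $\vol_2(S,g')\leq N$. Then $\vol_2(S,g_\ep)\leq N/\mu^2$, so Lemma~\ref{component} gives a path component $G$ of $M\setminus S$ with $|Q_+\setminus G|<\frac c2|Q_+|$. As $h$ is constant on $Q_+$,
\[
\vol_3(M\setminus G,g')\leq\vol_3(M\setminus Q_+,g')+\vol_3(Q_+\setminus G,g')<c\vol_3(Q_+,g')\leq cV.
\]
If $M\setminus S$ is a disjoint union of two open sets, then one of them contains $G$, and the other has volume less than $cV$.
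\end{proof}

\end{document}
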